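\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\pvar}{p\textnormal{-var}}
\newcommand{\onevar}{1\textnormal{-var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\tr}{tr}

\title{A pathwise proof of the BDG inequality\\ for c\`adl\`ag martingale rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chevyrev and Friz extended L\'epingle's $p$-variation BDG inequality to the rough path lift of a c\`adl\`ag local martingale. We give a short proof of their theorem, for all $p>2$ and all convex moderate functions. It\^o's formula, applied to a cutoff function, shows that the $p$-variation of the lift of any semimartingale is almost surely controlled by its bracket and the maximum of one stochastic integral with bounded integrand. The theorem is then the classical BDG inequality for this integral. The same bound gives the rough path regularity of general semimartingales and tightness under the UCV condition.
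\end{abstract}

\section{Introduction}

Rough path theory applies to a semimartingale $X$ once one knows that the pair $\X$, formed by $X$ and its L\'evy area, has finite homogeneous $p$-variation for $p>2$. Limit theorems require this in quantitative form. For local martingales, the relevant estimate is the Burkholder--Davis--Gundy (BDG) inequality
\begin{equation}\label{eq:introBDG}
\E\big[F\big(\|\X\|_{\pvar}\big)\big]\asymp \E\big[F\big(|[X]_\infty|^{1/2}\big)\big],
\end{equation}
where $F$ is convex and moderate. It is due to L\'epingle~\cite{Lep} without the area, to Friz--Victoir~\cite{FV08} for continuous $X$, and to Chevyrev--Friz~\cite[Thm.~4.7]{CF} in general. It is the main probabilistic theorem of~\cite{CF}, on which their limit theorems for Marcus equations rest, and it is the theorem we reprove here. (Their deterministic continuity theorem is obtained from that of Lyons by a time change, and we have nothing to add to it.)

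\smallskip

The proof in~\cite{CF} has several stages. A BDG inequality for the uniform norm of $\X$ and an interpolation lemma show that the $p$-variation is finite. This is upgraded to a Chebyshev inequality, and then to a good-$\lambda$ inequality for martingales with previsibly bounded jumps. General jumps are handled by the Davis decomposition and the Garsia--Neveu lemma, and the pieces are reassembled with a c\`adl\`ag translation operator built on Young integration. A second route, for power functions $F$, goes through discrete-time paraproducts and vector-valued martingale inequalities; see Kova\v c--Zorin-Kranich~\cite{KZ}, Friz--Zorin-Kranich~\cite{FZK} and the notes~\cite{ZKnotes}. That route also gives off-diagonal estimates, which we do not consider. For finiteness of the $p$-variation alone, Liu--Pr\"omel~\cite{LP} gave an elementary argument starting from L\'epingle's theorem.

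\smallskip

Our contribution is an almost sure inequality which replaces all of the above stages. For every semimartingale $X$ and $p>2$, we construct a previsible $\R^d$-valued process $H$ with $|H|\le 1$ such that
\begin{equation}\label{eq:introPath}
\|\X\|_{\pvar;[0,T]}\lesssim |[X]_T|^{1/2}+\sup_{t\le T}\Big|\int_0^t H_s\cdot dX_s\Big|
\end{equation}
(see Theorem~\ref{thm:pathwise}). If $X$ is a local martingale, the integral is a real local martingale with a smaller bracket, and~\eqref{eq:introBDG} follows from the classical scalar BDG inequality. No other martingale inequality is used. In particular, L\'epingle's inequality is not assumed.

\smallskip

The idea is to count the oscillations of $\X$ of size $\delta$ with a smooth function $\chi$ which vanishes near the identity and equals one outside the unit ball. It\^o's formula bounds the count by a stochastic integral plus a multiple of $\delta^{-2}|[X]|$. Since $\chi$ has bounded Hessian, large jumps need no separate treatment. Since $\chi$ is flat near the identity, the integrand vanishes until the path has moved a distance of order $\delta$, and this lets us add all dyadic scales into a single integral.

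\smallskip

Several ingredients are borrowed. Estimating $p$-variation by counting oscillations goes back to Pisier--Xu~\cite{PX} and Bourgain~\cite{Bou}, and is used in~\cite[Lem.~4.2]{CF}. The use of the running diameter of the path, and its cancellation against the $p$-variation, come from Zorin-Kranich~\cite{ZK}, who bounds the $p$-variation pathwise by a series of square functions. Vovk~\cite{Vovk}, following Bruneau~\cite{Bru} and Stricker~\cite{Str}, adds up Doob's upcrossing integrands over dyadic scales to control the $p$-variation of a real path. The last two approaches are the closest to ours. Deducing martingale inequalities from pathwise ones is the method of~\cite{ABPST,BS}, and dividing an integrand by an increasing process is a device familiar from Kronecker's lemma and from Garsia~\cite{Gar}. To our knowledge, the cutoff argument (Lemma~\ref{lem:ito}) and the bound~\eqref{eq:introPath} are new.

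\smallskip

Section~\ref{sec:prep} fixes notation and lists the textbook facts that we use. Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:beyond} records some further consequences of~\eqref{eq:introPath}.

\section{Preparatory material}\label{sec:prep}

We work on a filtered probability space satisfying the usual conditions. Semimartingales are c\`adl\`ag and start from $0$, and $\int_s^t$ means $\int_{(s,t]}$. We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $|\cdot|_{\op}$ for the operator norm, and $M^*_t=\sup_{s\le t}|M_s|$.

\subsection{The Marcus lift}

For $x,y\in\R^d$ let $b(x,y)=\frac12(x\otimes y-y\otimes x)$, so that $|b(x,y)|\le|x||y|$. Using the logarithm, we identify the step-$2$ free nilpotent group $G^2(\R^d)$ with the Euclidean space $G=\R^d\oplus\mathfrak{so}(\R^d)$, with product and homogeneous norm
\[
(x,a)(x',a')=\big(x+x',\,a+a'+b(x,x')\big),\qquad \|(x,a)\|=|x|\vee|a|^{1/2}.
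\]
Then $g^{-1}=-g$ and $\|gh\|\le\|g\|+\|h\|$, so $\|g^{-1}h\|$ is a left-invariant metric.

The Marcus lift of an $\R^d$-valued semimartingale $X$ is the c\`adl\`ag $G$-valued process $\X=(X,A)$, where $A_t=\int_0^t b(X_{r-},dX_r)$. Its increments $\X_{s,t}=\X_s^{-1}\X_t=(X_{s,t},A_{s,t})$ are given by
\begin{equation}\label{eq:incr}
X_{s,t}=X_t-X_s,\qquad A_{s,t}=A_t-A_s-b(X_s,X_{s,t})=\int_s^t b(X_{s,r-},dX_r),
\end{equation}
also when $s$ is a stopping time. We set
\[
\|\X\|_{\pvar;[0,T]}=\sup_{0=t_0<\dots<t_n=T}\Big(\sum_i\|\X_{t_i,t_{i+1}}\|^p\Big)^{1/p},
\]
and write $\|\X\|_{\pvar}$ for the limit as $T\to\infty$.

\subsection{Stochastic calculus}

For a semimartingale $Z$ in a Euclidean space, let $Q_t(Z)=\tr[Z]_t=\sum_i[Z^i]_t$. If $L$ is a locally bounded previsible process of linear maps, then
\begin{equation}\label{eq:bracket}
Q_t\Big(\int_0^\cdot L\,dX\Big)\le\int_0^t|L_s|_{\op}^2\,dQ_s(X),
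\end{equation}
because $\tr(LqL^\top)\le|L|^2_{\op}\tr q$ for positive semidefinite $q$. If $f$ is a real $C^2$ function with $f(0)=0$ and $|D^2f|_{\op}\le\kappa$ everywhere, then
\begin{equation}\label{eq:ito}
f(Z_t)\le\int_0^t Df(Z_{s-})\,dZ_s+\frac\kappa2\,Q_t(Z).
\end{equation}
This is It\^o's formula~\cite[I.4.57]{JS}, in which each jump term is at most $\frac\kappa2|\Delta Z_s|^2$ by Taylor's theorem. If $M$ is a real semimartingale and $W$ is adapted, c\`adl\`ag and non-decreasing with $W_0=0$, then integration by parts~\cite[I.4.49]{JS} gives
\begin{equation}\label{eq:parts}
\int_0^T W_{t-}\,dM_t=\int_0^T(M_T-M_t)\,dW_t\le 2W_TM_T^*.
\end{equation}
We also use dominated convergence~\cite[I.4.31]{JS}: if previsible integrands converge pointwise and are dominated by a locally bounded previsible process, then their integrals converge in probability.

Finally, a continuous increasing function $F:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ is \emph{moderate} if $\sup_{x>0}F(2x)/F(x)<\infty$. The classical BDG inequality~\cite[Thm.~2.1]{LLP} states that for convex moderate $F$ there are $c_F,C_F>0$ such that every real local martingale $M$ satisfies
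\begin{equation}\label{eq:BDG}
c_F\,\E\big[F\big([M]_\infty^{1/2}\big)\big]\le\E\big[F(M^*_\infty)\big]\le C_F\,\E\big[F\big([M]_\infty^{1/2}\big)\big].
\end{equation}

\section{The $p$-variation of semimartingale rough paths}\label{sec:main}

Fix an $\R^d$-valued semimartingale $X$ with lift $\X$. Write $Q=Q(X)$ and
\[
R_t=\sup_{0\le u\le v\le t}\|\X_{u,v}\|.
\]
The process $R$ is finite, adapted, c\`adl\`ag and non-decreasing, with $R_{0-}:=R_0=0$.

\subsection{Counting oscillations}

For $\delta>0$ define stopping times $\tau_j=\tau_j^\delta$ and their counting function by
\[
\tau_0=0,\qquad \tau_{j+1}=\inf\{t>\tau_j : \|\X_{\tau_j,t}\|>\delta\},\qquad \nu_T(\delta)=\#\{j\ge1:\tau_j\le T\},
\]
where $\inf\emptyset=\infty$. If $\tau_{j+1}<\infty$, then $\|\X_{\tau_j,\tau_{j+1}}\|\ge\delta$ by right-continuity. Since $\X$ has left limits, it follows that $\tau_j\to\infty$. Sums over $\delta$ will always run through $\{2^k:k\in\Z\}$.

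\begin{lemma}\label{lem:count}
For $p\geq 1$ and $T>0$, we have $\|\X\|^p_{\pvar;[0,T]}\le4^p\sum_\delta\delta^p\nu_T(\delta)$.
\end{lemma}

\begin{proof}
If $s\le t$ lie in the same interval $[\tau_j,\tau_{j+1})$, then $\|\X_{s,t}\|\le2\delta$. Hence $\|\X_{s,t}\|>2\delta$ forces $(s,t]$ to contain some $\tau_j$. A partition of $[0,T]$ therefore has at most $\nu_T(\delta)$ increments with norm in $(2\delta,4\delta]$, and it remains to sum over $\delta$.
\end{proof}

Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,3/4]$ and to $1$ on $[1,\infty)$. Define $\chi:G\to[0,1]$ by $\chi(g)=\psi(|g|)$, where $|(x,a)|^2=|x|^2+|a|^2$. Then $\chi(0)=0$ and
\begin{equation}\label{eq:chi}
\chi(g)=1\ \text{ if }\|g\|\ge1,\qquad D\chi(g)=0\ \text{ if }\|g\|\le\tfrac12,\qquad |D\chi|\vee|D^2\chi|_{\op}\le\kappa,
\end{equation}
where $\kappa$ is an absolute constant because $\chi$ is radial. The next lemma is the main step.

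\begin{lemma}[It\^o bound for oscillations]\label{lem:ito}
For every $\delta>0$ there is a previsible $\R^d$-valued process $H^\delta$ with $|H^\delta_t|\le2\kappa\delta^{-1}\ind{\delta<2R_{t-}}$ such that for every $T>0$, a.s.,
\begin{equation}\label{eq:nu}
\nu_T(\delta)\le\int_0^TH^\delta_t\cdot dX_t+\kappa\delta^{-2}Q_T\ind{\delta<2R_T}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$ define previsible linear maps $L^j_t:\R^d\to G$ and a semimartingale $Z^j$ by
\[
L^j_ty=\ind{\tau_j<t\le\tau_{j+1}}\big(\delta^{-1}y,\ \delta^{-2}b(X_{\tau_j,t-},y)\big),\qquad Z^j=\int_0^\cdot L^j\,dX.
\]
On $(\tau_j,\tau_{j+1}]$ the left limits satisfy $|X_{\tau_j,t-}|\le\delta$, whatever the size of the jump at $\tau_{j+1}$. Thus $|L^j|^2_{\op}\le2\delta^{-2}$. By~\eqref{eq:incr}, for $t\in[\tau_j,\tau_{j+1}]$,
\begin{equation}\label{eq:Z}
Z^j_t=(\delta^{-1}X_{\tau_j,t},\,\delta^{-2}A_{\tau_j,t}),\qquad\text{so that}\qquad\|Z^j_t\|=\delta^{-1}\|\X_{\tau_j,t}\|,
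\end{equation}
and $Z^j$ is constant after $\tau_{j+1}$. In particular $\chi(Z^j_T)=1$ if $\tau_{j+1}\le T$. Hence~\eqref{eq:ito} and~\eqref{eq:bracket} give
\[
\ind{\tau_{j+1}\le T}\le\chi(Z^j_T)\le\int_0^TD\chi(Z^j_{t-})L^j_t\,dX_t+\kappa\delta^{-2}\big(Q_{\tau_{j+1}\wedge T}-Q_{\tau_j\wedge T}\big).
\]
Set $H^\delta_t=\sum_jD\chi(Z^j_{t-})L^j_t$, viewed as a vector. At most one term is non-zero at each time, so $|H^\delta|\le2\kappa\delta^{-1}$. If $2R_{t-}\le\delta$, then that term has $\|Z^j_{t-}\|\le\frac12$ by~\eqref{eq:Z}, so $H^\delta_t=0$ by~\eqref{eq:chi}. This proves the bound on $H^\delta$. Summing the last display over $j$, and using $\tau_j\to\infty$, proves~\eqref{eq:nu} on the event $\{\delta<2R_T\}$.

On the complementary event, both sides of~\eqref{eq:nu} vanish. Indeed, $\nu_T(\delta)=0$ there because $R_T<\delta$. The integral is zero because $H^\delta$ vanishes up to and including the stopping time $\inf\{t:2R_t>\delta\}$, which is at least $T$ on this event.
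\end{proof}

\subsection{A pathwise estimate}

We now add up the scales.

\begin{theorem}[Pathwise $p$-variation bound]\label{thm:pathwise}
There is an absolute constant $C$ with the following property. For every $p>2$ and every $\R^d$-valued semimartingale $X$, there is a previsible $\R^d$-valued process $H$ with $|H|\le1$ such that $M=\int_0^\cdot H\cdot dX$ satisfies, for every $T\in(0,\infty]$, a.s.,
\begin{equation}\label{eq:pathwise}
\|\X\|_{\pvar;[0,T]}\le C\Big(M^*_T+\sqrt{\tfrac{p}{p-2}}\;Q_T^{1/2}\Big).
\end{equation}
In particular, $\X$ a.s.\ has finite $p$-variation on compact intervals.
\end{theorem}

\begin{proof}
Since $p$-variation is non-increasing in $p$, we may assume $p\le3$. The process $H$ will not depend on $T$, so we may also assume $T<\infty$. Summing geometric series, for $r\ge0$,
\begin{equation}\label{eq:geom}
\sum_{\delta<2r}\delta^{p-1}\le8r^{p-1},\qquad\sum_{\delta<2r}\delta^{p-2}\le\frac{4}{p-2}\,r^{p-2}.
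\end{equation}
The first bound and Lemma~\ref{lem:ito} give $\sum_\delta\delta^p|H^\delta_t|\le16\kappa R_{t-}^{p-1}$. Therefore
\[
H_t:=\frac{1}{16\kappa R_{t-}^{p-1}}\sum_\delta\delta^pH^\delta_t\qquad(0/0:=0)
\]
is previsible with $|H|\le1$. Multiply~\eqref{eq:nu} by $\delta^p$ and sum over $\delta$. As $R_-$ is locally bounded, dominated convergence lets us sum under the integral. Writing $V=\|\X\|_{\pvar;[0,T]}$ and using Lemma~\ref{lem:count}, \eqref{eq:geom} and then~\eqref{eq:parts}, we obtain
\begin{align*}
4^{-p}V^p&\le16\kappa\int_0^TR_{t-}^{p-1}\,dM_t+\frac{4\kappa}{p-2}R_T^{p-2}Q_T\\
&\le32\kappa R_T^{p-2}\Big(R_TM_T^*+\frac{Q_T}{p-2}\Big).
\end{align*}
In particular $V<\infty$. If $V=0$ there is nothing to prove. Otherwise we use $R_T\le V$ and divide by $V^{p-2}$ to get
\[
V^2\le c\,VM_T^*+\frac{c\,Q_T}{p-2},\qquad c=2^{11}\kappa.
\]
This quadratic inequality implies $V\le cM_T^*+\sqrt{cQ_T/(p-2)}$.
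\end{proof}

\subsection{The enhanced BDG inequality}

\begin{theorem}[Chevyrev--Friz {\cite[Thm.~4.7]{CF}}]\label{thm:BDG}
Let $p>2$ and let $F$ be convex and moderate. There are $c,C>0$, depending only on $F$, $p$ and $d$, such that the lift $\X$ of any c\`adl\`ag local martingale $X$ in $\R^d$ satisfies
\[
c\,\E\big[F\big(|[X]_\infty|^{1/2}\big)\big]\le\E\big[F\big(\|\X\|_{\pvar}\big)\big]\le C\,\E\big[F\big(|[X]_\infty|^{1/2}\big)\big].
\]
\end{theorem}

\begin{proof}
Since $F$ is moderate, $F(\lambda(u+v))\lesssim F(u)+F(v)$ for each fixed $\lambda$. As $|[X]|\le Q\le\sqrt d\,|[X]|$, we may thus replace $|[X]_\infty|$ by $Q_\infty$. The process $M$ of Theorem~\ref{thm:pathwise} is a real local martingale because $H$ is bounded, and $[M]\le Q$ by~\eqref{eq:bracket}. By~\eqref{eq:pathwise} and~\eqref{eq:BDG},
\[
\E\big[F\big(\|\X\|_{\pvar}\big)\big]\lesssim\E\big[F(M^*_\infty)\big]+\E\big[F\big(Q_\infty^{1/2}\big)\big]\lesssim\E\big[F\big(Q_\infty^{1/2}\big)\big].
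\]
Conversely, $(X^i)^*_\infty\le\|\X\|_{\pvar}$ for each coordinate, so~\eqref{eq:BDG} gives
\[
\E\big[F\big(Q_\infty^{1/2}\big)\big]\lesssim\sum_{i=1}^d\E\big[F\big([X^i]_\infty^{1/2}\big)\big]\lesssim\E\big[F\big(\|\X\|_{\pvar}\big)\big].\qedhere
\]
\end{proof}

\begin{remark}[Choice of norm]
The statement in~\cite{CF} uses the Carnot--Carath\'eodory norm. All homogeneous norms on $G^2(\R^d)$ are equivalent~\cite[Thm.~7.44]{FV10} and $F$ is moderate, so this only changes $c$ and $C$. With our norm, and with $Q_\infty$ in place of $|[X]_\infty|$, the constant in the upper bound does not depend on $d$.
\end{remark}

\begin{remark}[Continuous martingales]
If $X$ is continuous, then so is $M$, and~\eqref{eq:BDG} holds for all moderate $F$~\cite{LLP}. The proof then needs no convexity, and we recover the theorem of~\cite{FV08}.
\end{remark}

\section{Beyond the BDG inequality}\label{sec:beyond}

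\subsection{Tightness and the UCV condition}

The last assertion of Theorem~\ref{thm:pathwise} is~\cite[Cor.~4.3]{CF}. The limit theorems of~\cite{CF} use a uniform version of it, namely the tightness statement in~\cite[Thm.~4.11]{CF}. This also follows directly from~\eqref{eq:pathwise}.

\begin{definition}[UCV, {\cite[Def.~7.5]{KP}}]
For semimartingales $(X^n)_{n\ge1}$ and $\eta>0$, put $J^n_t=\sum_{s\le t}(1-\eta/|\Delta X^n_s|)^+\Delta X^n_s$. The sequence has uniformly controlled variations (UCV) if the following holds for some $\eta$. For each $\alpha>0$, one can write $X^n-J^n=N^n+B^n$, with $N^n$ a local martingale and $B^n$ of finite variation, and find stopping times $\sigma_n$ with $\PP[\sigma_n\le\alpha]\le1/\alpha$ and
\[
\sup_n\E\big[Q_{t\wedge\sigma_n}(N^n)+\|B^n\|_{\onevar;[0,t\wedge\sigma_n]}\big]<\infty\quad\text{for all }t\ge0.
\]
\end{definition}

\begin{corollary}
Suppose that $(X^n)_{n\ge1}$ satisfies UCV and is tight in the Skorokhod space $D([0,T],\R^d)$. Then $(\|\X^n\|_{\pvar;[0,T]})_{n\ge1}$ is tight for every $p>2$.
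\end{corollary}

\begin{proof}
Fix $\alpha>T$, and let $H^n$ be given by Theorem~\ref{thm:pathwise} for $X^n$. The functional $Q_T(\cdot)^{1/2}$ is subadditive and bounded by the $1$-variation, so
\[
\|\X^n\|_{\pvar;[0,T]}\lesssim\Big(\int_0^\cdot H^n\cdot dN^n\Big)^*_T+Q_T(N^n)^{1/2}+\|B^n\|_{\onevar;[0,T]}+\|J^n\|_{\onevar;[0,T]}.
\]
The last term is tight, since the number and size of the jumps exceeding $\eta$ are bounded on compact subsets of Skorokhod space. Outside an event of probability at most $1/\alpha$, we may replace $T$ by $T\wedge\sigma_n$ in the first three terms. They are then bounded in $L^1$ uniformly in $n$, by UCV and~\eqref{eq:BDG}. Hence
\[
\lim_{\lambda\to\infty}\sup_n\PP\big[\|\X^n\|_{\pvar;[0,T]}>\lambda\big]\le1/\alpha,
\]
and we let $\alpha\to\infty$.
\end{proof}

\subsection{Other lifts}

By integration by parts, the second level of the It\^o lift of $X$ is
\[
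\mathbb X_{s,t}:=\int_s^tX_{s,r-}\otimes dX_r=A_{s,t}+\tfrac12X_{s,t}^{\otimes2}-\tfrac12\big([X]_t-[X]_s\big).
\]
It follows that $\|\mathbb X\|_{p/2\textnormal{-var};[0,T]}\le\frac32\|\X\|^2_{\pvar;[0,T]}+\frac12Q_T$. Thus~\eqref{eq:pathwise} also holds for the homogeneous norm of the It\^o lift, which gives the BDG inequality of Friz--Zhang~\cite[Sec.~6]{FZh}. The level-$N$ inequality~\cite[Cor.~4.8]{CF} follows from Theorem~\ref{thm:BDG} as it does there, by the deterministic extension theorem of Friz--Shekhar~\cite[Thm.~20]{FS}.

\end{document}
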